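\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\KSD}{\mathsf{KSD}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\bmu}{\overline\mu}

\title{\bf A Short Proof of Uniform-in-time Propagation-of-Chaos\\ for Stein Variational Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

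\begin{abstract}
Balasubramanian, Banerjee and Korba proved that the time-averaged empirical measure of $N$-particle Stein Variational Gradient Descent (SVGD) stays within order $(\log\log N)^{-1/2}$ of its mean-field counterpart in kernel Stein discrepancy, whatever the averaging horizon. We give a short, self-contained proof. We keep their cutoff in time, and derive everything it needs from one Lipschitz estimate and one change of variables. The proof also gives the better rate $(\log N)^{-1/2}$, in expectation, with the supremum over horizons inside the expectation and no exponential moment condition.

We then recover their Wasserstein--1 and Wasserstein--2 theorems, also with better rates. The additional ingredient is an elementary comparison between these distances and the kernel Stein discrepancy, which needs no contractivity of the Langevin diffusion.
\end{abstract}

\section{Introduction}

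\subsection{Background: Stein Variational Gradient Descent}

SVGD \cite{LW} approximates a probability density $\pi=e^{-V}$ on $\R^d$ by deterministically moving particles. Only $\nabla V$ enters the algorithm, so we absorb the normalizing constant into $V$. Let $k$ be a positive-definite kernel with reproducing kernel Hilbert space (RKHS) $\cH$. A probability measure $\rho$ generates the velocity
\[
v_\rho(z):=\int\{\nabla_2k(z,x)-k(z,x)\nabla V(x)\}\,\rho(dx).
\]
The particle system and its mean-field equation are
\begin{equation}\label{eq:svgd}
\dot x_i(t)=v_{\mu_t^N}(x_i(t)),\quad \mu_t^N:=\frac1N\sum_{i=1}^N\delta_{x_i(t)},
\qquad\text{and}\qquad
\partial_t\mu_t+\diver(v_{\mu_t}\mu_t)=0.
\end{equation}
With $\|\cdot\|$ the norm of $\cH^d$, the one- and two-sample kernel Stein discrepancies (KSD) are
\[
\KSD(\rho\|\pi):=\|v_\rho\|,\qquad \KSD_\pi(\rho,\sigma):=\|v_\rho-v_\sigma\|.
\]
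The mean-field flow dissipates the relative entropy $\KL(\mu_t\|\pi)$ at rate $\|v_{\mu_t}\|^2$ \cite{Liu,LLN,Korba}. Banerjee, Balasubramanian and Ghosal \cite{BBG} found the corresponding identity for the joint law of the particles. These identities show that the time averages
\[
\bmu_T^N:=\frac1T\int_0^T\mu_t^N\,dt,\qquad \bmu_T:=\frac1T\int_0^T\mu_t\,dt
\]
are close to $\pi$ in KSD when $T$ and $N$ are large.

\subsection{Background: Propagation-of-Chaos}

Balasubramanian, Banerjee and Korba \cite{BBK} proved that $\bmu_T^N$ is close to $\bmu_T$ uniformly in $T>0$. They couple the two flows up to a cutoff time $T_N$, and compare each with $\pi$ after that time. For the first regime, their KSD theorem uses the moment and stability theorems of Lu, Lu and Nolen \cite{LLN} and a Wasserstein-to-KSD inequality of Shi and Mackey \cite{SM}. The resulting constant is doubly exponential in time and depends on the random initial second moment of the particles. That moment must then be truncated, or assumed to be sub-Gaussian. Their Wasserstein theorems also use the comparison theorems of Kanagawa, Barp, Gretton and Mackey \cite{KBGM}, which rest on Stein factor estimates for diffusions.

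Better bounds are known in other settings. Single-exponential stability holds when $\nabla V$ is bounded \cite{Korba}. Banerjee and Kim \cite{BK} obtain polynomial uniform-in-time rates after adding Langevin noise, under log-Sobolev, dissipativity and sub-Gaussian assumptions. Teolis and de Hoop \cite{TdH} obtain the rate $(\log N)^{-1/2}$, without time averaging, for a target-adapted kernel on a compact manifold. These results do not cover the setting of \cite{BBK}.

\subsection{Summary of Main Results}

Section~\ref{sec:ksd} contains our entire proof of the main KSD theorem \cite[Theorem~2.5]{BBK}. It has two ingredients.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item When two SVGD flows are compared, the Lipschitz constant can be made to depend on just one of them, through $\int|\nabla V|^2\,d\mu_t$. We choose the mean-field flow, so no moment of the particle system has to be controlled.
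\item A change of variables along the flow bounds $\int|\nabla V|^2\,d\mu_t$ uniformly in time. The same formula gives both long-time estimates, and no density or entropy is differentiated.
\end{enumerate}
Gr\"onwall's inequality then applies with a constant, deterministic coefficient. The double exponential, the truncation and the exponential moment argument all disappear.

Sections~\ref{sec:w1} and~\ref{sec:w2} carry the proof over to $W_1$ and $W_2$, with Lemma~\ref{lem:compare} replacing the appeal to \cite{KBGM}. In each case our assumptions follow from those of \cite{BBK} and our conclusion implies theirs; see Table~\ref{tab}. We do not revisit the $k$-particle variants or the separate finite-rank theory of \cite{BBK}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
\textbf{Metric}&\textbf{Rate in \cite{BBK}}&\textbf{Rate here}&\textbf{Result}\\
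\midrule
$\KSD_\pi$&$(\log\log N)^{-1/2}$&$(\log N)^{-1/2}$&Theorem~\ref{thm:ksd}\\
$W_1$&$(\log\log N)^{-1/(7d+12\nu+6)}$&$(\log N)^{-1/(2d+2\nu+2)}$&Theorem~\ref{thm:w1}\\
$W_2$&$(\log N)^{-\mathfrak r/2}$, \ $\mathfrak r<(18d+32\nu+22)^{-1}$&$(\log N)^{-1/(4d+4\nu+8)}$&Theorem~\ref{thm:w2}\\
\bottomrule
\end{tabular}
\caption{Distance between $\bmu_T^N$ and $\bmu_T$, uniformly in $T$. Here $\nu$ is the Mat\'ern parameter.}
\label{tab}
\end{table}

Several ideas are borrowed. The cutoff is that of \cite{BBK}, the coupling is Dobrushin's \cite{Dob}, and the divergence identity \eqref{eq:div} is from \cite{BBG}. A Gr\"onwall coefficient involving only the mean-field copies appears, for noisy SVGD, in \cite{BK}. Salim, Sun and Richt\'arik \cite{SSR} used entropy to bound a moment of $\nabla V$ along population SVGD under Talagrand's $T_1$ inequality. We use instead the known fact that a Lipschitz score is sub-Gaussian \cite{Negrea,AC}. Lemma~\ref{lem:change} is a form of Jarzynski's identity \cite{Jar}. Lemma~\ref{lem:compare} combines coercive test fields and smoothing, as in \cite{GM,KBGM}, with the Lyapunov proof of the Poincar\'e and Cheeger inequalities in \cite{BBCG}. We prove each of these steps below, and quote only textbook facts.

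\medskip
\noindent\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm, $B_R$ for the open ball of radius $R$ about the origin, and $\|\cdot\|_2$ for the norm of $L^2:=L^2([0,1];\R^d)$. Elements of $L^2$ are viewed as random vectors and serve to build couplings. The symbols $\E$ and $\PP$ refer only to the initial particle configuration, whose law is $P_0^N$. We abbreviate
\[
v_t:=v_{\mu_t},\qquad v_t^N:=v_{\mu_t^N},\qquad D_N:=W_2(\mu_0^N,\mu_0).
\]
The Stein operator of a density $\Pi=e^{-U}$ is $\cT_\Pi b:=\diver b-b\cdot\nabla U$. Constants $C$ are deterministic, may change from line to line, and depend only on the data in the assumptions.

\section{Results in Kernel Stein Discrepancy}\label{sec:ksd}

\subsection{Setup}

The following conditions are contained in \cite[Assumption~2.1]{BBK}.

\begin{assumption}\label{ass:ksd}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
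\item \textbf{Kernel.} $k\in C_b^4(\R^d\times\R^d)$ is symmetric and positive definite.
\item \textbf{Potential.} $V\in C^2$, and $\nabla V$ is $L$-Lipschitz for some $L>0$.
\item \textbf{Initialization.} $\mu_0\in\cP_2(\R^d)$, $\KL(\mu_0\|\pi)<\infty$ and $\KL(P_0^N\|\pi^{\otimes N})\le CN$. For some $\beta>0$,
\begin{equation}\label{eq:init}
\E D_N\le CN^{-\beta}.
\end{equation}
\item \textbf{Diagonal term.} The function
$C^*(z):=\nabla_2k(z,z)\cdot\nabla V(z)+k(z,z)\Delta V(z)-\Delta_2k(z,z)$
is bounded above.
\end{enumerate}
\end{assumption}

We use one standard fact about kernels \cite[Section~4.3]{SC}. If $k\in C^{2m}$, then $x\mapsto k_x:=k(\cdot,x)$ is a $C^m$ map into $\cH$, and for $|\alpha|\le m$ and $f\in\cH$,
\begin{equation}\label{eq:rkhs}
\langle f,\partial^\alpha k_x\rangle_\cH=\partial^\alpha f(x),\qquad
\|\partial^\alpha k_x\|_\cH^2=\partial_1^\alpha\partial_2^\alpha k(x,x).
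\end{equation}
Under (i), therefore, $k_x$ and $\nabla k_x$ are bounded Lipschitz functions of $x$, and
\begin{equation}\label{eq:embed}
\|\varphi\|_\infty+\|D\varphi\|_\infty\le C\|\varphi\|,\qquad\varphi\in\cH^d.
\end{equation}
Put $\xi(x):=\nabla k_x-k_x\nabla V(x)\in\cH^d$. Then $\cT_\pi\varphi(x)=\langle\varphi,\xi(x)\rangle$, and so
\begin{equation}\label{eq:stein}
v_\rho=\int\xi\,d\rho,\qquad \int\cT_\pi\varphi\,d\rho=\langle\varphi,v_\rho\rangle .
\end{equation}

\subsection{Key estimates}

For $X\in L^2$ with law $\rho$, define $F(X):=v_\rho(X)\in L^2$. The Lipschitz constant in the next lemma does not involve $X$.

\begin{lemma}[Asymmetric Lipschitz bound]\label{lem:lip}
Under Assumption~\ref{ass:ksd}, if $X,Y\in L^2$ have laws $\rho,\sigma$, then
\[
\|v_\rho-v_\sigma\|+\|F(X)-F(Y)\|_2\le C\bigl(1+\|\nabla V(Y)\|_2\bigr)\|X-Y\|_2 .
\]
\end{lemma}

\begin{proof}
The identity
\[
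\xi(x)-\xi(y)=(\nabla k_x-\nabla k_y)-k_x\{\nabla V(x)-\nabla V(y)\}-(k_x-k_y)\nabla V(y)
\]
gives $\|\xi(x)-\xi(y)\|\le C(1+|\nabla V(y)|)|x-y|$. Cauchy--Schwarz then bounds $\|v_\rho-v_\sigma\|$. For the other term, apply \eqref{eq:embed} and $\|v_\sigma\|\le C(1+\|\nabla V(Y)\|_2)$ to the two parts of
\begin{equation}\label{eq:split}
F(X)-F(Y)=(v_\rho-v_\sigma)(X)+\{v_\sigma(X)-v_\sigma(Y)\}.\qedhere
\end{equation}
\end{proof}

The lemma also constructs the dynamics. It shows that $F$ is Lipschitz on bounded sets and, taking $Y=0$, that $F$ grows at most linearly. Hence $\dot X=F(X)$ is globally well posed in $L^2$. Given the initial particles, let $(X_0,Y_0)$ be a $W_2$-optimal coupling of $(\mu_0^N,\mu_0)$, and solve
\begin{equation}\label{eq:coupling}
\dot X_t=F(X_t),\qquad \dot Y_t=F(Y_t).
\end{equation}
The laws of $X_t$ and $Y_t$ are the solutions $\mu_t^N$ and $\mu_t$ of \eqref{eq:svgd}. These are the usual solutions by characteristics, the ones considered in \cite{LLN,BBK}. The maps $t\mapsto v_t^N$ and $t\mapsto v_t$ are continuous in $\cH^d$.

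\begin{lemma}[Change of variables]\label{lem:change}
Let $\Pi=e^{-U}$ be a probability density on $\R^n$ with $U\in C^1$. Let $b_t(x)$ be a vector field such that $b$ and $D_xb$ are continuous in $(t,x)$ and the flow $\Phi_t$ exists for all $t\ge0$. Put $A_T:=\int_0^T(\cT_\Pi b_t)\circ\Phi_t\,dt$. Then, for every measurable $g$,
\[
\int e^{A_T+g\circ\Phi_T}\,d\Pi\le\int e^g\,d\Pi .
\]
\end{lemma}

\begin{proof}
Liouville's formula and the chain rule give $e^{A_T-U}=e^{-U\circ\Phi_T}\det D\Phi_T$. Since $\Phi_T$ is injective, the left side equals $\int_{\Phi_T(\R^n)}e^g\,d\Pi$.
\end{proof}

We combine this with the Gibbs variational inequality: if the negative part of $G$ is $P$-integrable, then
\begin{equation}\label{eq:gibbs}
\int G\,dP\le\KL(P\|\Pi)+\log\int e^G\,d\Pi .
\end{equation}

\begin{lemma}[Mean-field bound]\label{lem:mf}
Under Assumption~\ref{ass:ksd}, for all $T\ge0$,
\[
\int_0^T\|v_t\|^2\,dt+\frac1{4L}\int|\nabla V|^2\,d\mu_T\le\KL(\mu_0\|\pi)+\frac d2\log2 .
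\]
\end{lemma}

\begin{proof}
Since $V(x+h)\le V(x)+h\cdot\nabla V(x)+L|h|^2/2$ and $\int e^{-V(x+h)}dx=1$, we have
$\int e^{-h\cdot\nabla V}d\pi\le e^{L|h|^2/2}$. Averaging over $h\sim\mathcal N(0,I_d/(2L))$ gives
\[
\int e^g\,d\pi\le2^{d/2},\qquad g:=|\nabla V|^2/(4L).
\]
Apply Lemma~\ref{lem:change} with $\Pi=\pi$ and $b_t=v_t$, so that $\mu_t=(\Phi_t)_\#\mu_0$. As $|\cT_\pi v_t(x)|\le C\|v_t\|(1+|x|^2)$, Fubini's theorem and \eqref{eq:stein} give $\int A_T\,d\mu_0=\int_0^T\|v_t\|^2dt$. Now use \eqref{eq:gibbs} with $P=\mu_0$ and $G=A_T+g\circ\Phi_T$.
\end{proof}

\begin{lemma}[Finite-particle bound]\label{lem:particle}
Under Assumption~\ref{ass:ksd}, there are random variables $Z_N\ge0$ with $\E Z_N\le C$ such that
\[
\int_0^T\|v_t^N\|^2\,dt\le Z_N+\frac{CT}N\qquad\text{for all }T\ge0 .
\]
\end{lemma}

\begin{proof}
Take $\Pi=\pi^{\otimes N}$ and the particle vector field $b_i(x_1,\dots,x_N)=v_\rho(x_i)$, where $\rho=\frac1N\sum_j\delta_{x_j}$. When $b_i$ is differentiated in $x_i$, the dependence of $\rho$ on $x_i$ adds to $(\diver v_\rho)(x_i)$ the term
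\[
\frac1N\diver_y\{\nabla_2k(x_i,y)-k(x_i,y)\nabla V(y)\}\Big|_{y=x_i}=-\frac1NC^*(x_i).
\]
By \eqref{eq:stein}, therefore,
\begin{equation}\label{eq:div}
\cT_\Pi b=\sum_{i=1}^N\cT_\pi v_\rho(x_i)-\int C^*\,d\rho=N\|v_\rho\|^2-\int C^*\,d\rho .
\end{equation}
Let $G:=\sup_{m=0,1,2,\dots}(A_m-m)\ge0$. Lemma~\ref{lem:change} with $g=0$ gives $\int e^Gd\Pi\le\sum_me^{-m}<2$, so $\E G\le CN$ by \eqref{eq:gibbs}. With $m=\lceil T\rceil$, identity \eqref{eq:div} and Assumption~\ref{ass:ksd}(iv) give
\[
N\int_0^T\|v_t^N\|^2\,dt\le A_m+Cm\le G+C(T+1).
\]
Take $Z_N:=(G+C)/N$.
\end{proof}

\subsection{Uniform-in-averaging-horizon propagation-of-chaos in KSD}

\begin{theorem}\label{thm:ksd}
Under Assumption~\ref{ass:ksd}, for all $N\ge2$,
\[
\E\Bigl[\sup_{T>0}\KSD_\pi(\bmu_T^N,\bmu_T)\Bigr]\le C(\log N)^{-1/2}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mf}, $\|\nabla V(Y_t)\|_2$ is bounded uniformly in $t$. Lemma~\ref{lem:lip} and Gr\"onwall's inequality, applied to \eqref{eq:coupling}, give a deterministic $\lambda>0$ such that
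\begin{equation}\label{eq:stab}
\|X_t-Y_t\|_2\le e^{\lambda t}D_N,\qquad \|v_t^N-v_t\|\le Ce^{\lambda t}D_N .
\end{equation}
Set $T_N:=\frac{\beta}{2\lambda}\log N$.

\medskip
\noindent\textbf{Short averaging horizons.} Since $\rho\mapsto v_\rho$ is linear, for $T\le T_N$,
\[
\KSD_\pi(\bmu_T^N,\bmu_T)\le\frac1T\int_0^T\|v_t^N-v_t\|\,dt\le CN^{\beta/2}D_N .
\]
By \eqref{eq:init}, the right side has expectation at most $CN^{-\beta/2}$.

\medskip
\noindent\textbf{Long averaging horizons.} For $T\ge T_N$, the discrepancy is at most
\[
\varepsilon_N:=\sup_{T\ge T_N}\bigl\{\KSD(\bmu_T^N\|\pi)+\KSD(\bmu_T\|\pi)\bigr\}.
\]
By Cauchy--Schwarz in time and Lemmas~\ref{lem:mf} and~\ref{lem:particle},
\begin{equation}\label{eq:long}
\E\varepsilon_N\le\E\Bigl[\Bigl(\frac{Z_N}{T_N}+\frac CN\Bigr)^{1/2}\Bigr]+\frac C{\sqrt{T_N}}\le C(\log N)^{-1/2}.
\end{equation}
Adding the two bounds proves the theorem.
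\end{proof}

\begin{remark}[Recovering the original statement]\label{rem:recover}
Write $K_{N,T}:=\KSD_\pi(\bmu_T^N,\bmu_T)$ and $R_N:=\int|x|^2d\mu_0^N$. Theorem~2.5 of \cite{BBK} makes three assertions. First, for each $\delta>0$ and all large $N$,
\[
\sup_{T>0}\E\bigl[K_{N,T}\one_{\{R_N\le R\}}\bigr]\le CN^{-\beta/2}e^{c_0(1+R)(\log N)^{c_0\delta}}+C(\delta\log\log N)^{-1/2}.
\]
Second, $\lim_{M\to\infty}\limsup_N\sup_T\PP[K_{N,T}\ge M(\log\log N)^{-1/2}]=0$. Third, if the $R_N$ are uniformly sub-Gaussian, then $\sup_T\E K_{N,T}\le C(\log\log N)^{-1/2}$. Since $\log N\ge\delta\log\log N$ for large $N$, Theorem~\ref{thm:ksd} gives the first without the indicator and the third without its hypothesis. Markov's inequality gives the second.
\end{remark}

\section{Results in Wasserstein-1 distance}\label{sec:w1}

The two kernels used in \cite{BBK} for $W_1$ and $W_2$ can be written together. Fix $\tau>0$, $\nu>1$ and a symmetric positive-definite matrix $\Sigma$. Let $\Psi(z)$ be a positive multiple of the Mat\'ern function $|\Sigma z|^\nu K_\nu(|\Sigma z|)$, where $K_\nu$ is the modified Bessel function of the second kind. For $q\in\{1,2\}$, put
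\[
w(x):=(\tau^2+|x|^2)^{1/2},\qquad k^{(q)}(x,y):=\Psi(x-y)+(\tau^2+x\cdot y)\,w(x)^{q-2}w(y)^{q-2}.
\]
The following conditions are implied by \cite[Assumption~3.1]{BBK}, which also requires contractivity of the Langevin diffusion.

\begin{assumption}\label{ass:w1}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Kernel.} $k=k^{(1)}$ with $\nu>2$.
\item \textbf{Potential.} Assumption~\ref{ass:ksd}(ii) holds, and $x\cdot\nabla V(x)\ge a|x|^2-C$ for some $a>0$.
\item \textbf{Initialization.} Assumption~\ref{ass:ksd}(iii) holds.
\end{enumerate}
\end{assumption}

Integrating (ii) along rays gives $V(x)\ge a|x|^2/4-C$, so $\pi$ has moments of all orders.

\subsection{Key estimates}

Put $s:=\nu+d/2$. The Fourier transform of $\Psi$ is a positive multiple of $(1+|\Sigma^{-1}\omega|^2)^{-s}$. Hence $\Psi\in C_b^m$ for integers $m<2\nu$, and the RKHS of $\Psi$ is the Sobolev space $H^s(\R^d)$, with an equivalent norm \cite[Chapters~6 and~10]{Wen}. The RKHS of a sum of kernels contains that of each summand, with no larger norm \cite{Aro}. For $k=k^{(q)}$ it follows that
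\begin{equation}\label{eq:fields}
\|\psi\|\le C\|\psi\|_{H^s}\quad\text{for }\psi\in H^s(\R^d;\R^d),
\qquad\text{and}\qquad
\varphi_q(x):=x\,w(x)^{q-2}\in\cH^d .
\end{equation}
By \eqref{eq:rkhs} with $m=1$, the map $\xi$ is continuous and $\|\xi\|\le Cw^q$. So \eqref{eq:stein} holds on $\cP_2(\R^d)$ for both kernels.

\begin{lemma}[KSD-to-$W_q$ comparison]\label{lem:compare}
Let $q\in\{1,2\}$ and $k=k^{(q)}$, and let $V$ satisfy Assumption~\ref{ass:w1}(ii). Put $\theta_q:=1/\{q(d+\nu+q)\}$. For every $\rho\in\cP_2(\R^d)$, with $\kappa:=\KSD(\rho\|\pi)$,
\[
\int w^q\,d\rho\le C(1+\kappa),\qquad W_q(\rho,\pi)\le C(\kappa^{\theta_q}+\kappa).
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_q$. Then $|\varphi|\le w^{q-1}$ and $\diver\varphi$ is bounded, so $-\cT_\pi\varphi\ge aw^q-C$. Thus, for some $R_0\ge1$,
\begin{equation}\label{eq:drift}
-\cT_\pi\varphi\ge\tfrac a2w^q-C\one_{B_{R_0}} .
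\end{equation}
Integrating against $\rho$ and using \eqref{eq:stein} proves the moment bound. The moment bound in turn gives $W_q(\rho,\pi)\le C\kappa$ when $\kappa>R_0^{-(d+\nu+q)}$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
W_q^q(\rho,\pi)\le C/R\qquad\text{whenever }R\ge R_0\text{ and }\kappa\le R^{-(d+\nu+q)},
\end{equation}
with $C$ independent of $R$ and $\rho$. Fix an even smooth probability density $\eta$ supported in $B_1$. Put $\eta_R:=R^d\eta(R\,\cdot)$ and $f:=\eta_R*\rho$. Then $W_q(\rho,f)\le1/R$ and $\int w^qf\le C$.

\medskip
\noindent\textbf{Step 1: the tail of $f$.} Fix a smooth $\chi$ with $\one_{B_1}\le\chi\le\one_{B_2}$, and put $\chi_R:=\chi(\cdot/R)$. The field $\chi_R\varphi$ vanishes outside $B_{2R}$, and its derivatives of orders $0,\dots,\lceil s\rceil$ are bounded by $CR^{q-1}$. By \eqref{eq:fields}, $\|(1-\chi_R)\varphi\|\le CR^{q-1+d/2}$. By \eqref{eq:drift},
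\[
-\cT_\pi\{(1-\chi_R)\varphi\}=-(1-\chi_R)\cT_\pi\varphi+\nabla\chi_R\cdot\varphi\ge\tfrac a2w^q\one_{B_{2R}^c}-Cw^{q-1}/R .
\]
Integrating against $\rho$, we obtain
\begin{equation}\label{eq:tail}
\int_{B_{3R}^c}w^qf\le C\int_{B_{2R}^c}w^q\,d\rho\le CR^{q-1+d/2}\kappa+C/R\le C/R .
\end{equation}

\noindent\textbf{Step 2: the gradient of $f/\pi$.} Put $J:=\pi\nabla(f/\pi)=\nabla f+f\nabla V$. Let $\psi:=\one_{B_{3R}}w^{q-1}J/|J|$, with $\psi=0$ where $J=0$. By Fubini's theorem,
\[
\int\psi\cdot J=-\int\cT_\pi(\eta_R*\psi)\,d\rho+\iint\psi(x)\cdot\{\nabla V(x)-\nabla V(y)\}\,\eta_R(x-y)\,dx\,\rho(dy).
\]
The double integral is at most $(L/R)\int w^{q-1}f\le C/R$. Since $(1+|\omega|)^s|\widehat\eta(\omega/R)|\le CR^s$, we have
$\|\eta_R*\psi\|_{H^s}\le CR^s\|\psi\|_{L^2(dx)}\le CR^{d+\nu+q-1}$. So \eqref{eq:stein} and \eqref{eq:fields} give
\begin{equation}\label{eq:J}
\int_{B_{3R}}w^{q-1}|J|\le CR^{d+\nu+q-1}\kappa+C/R\le C/R .
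\end{equation}

\noindent\textbf{Step 3: comparison of $f$ with $\pi$.} Let $c$ be the Lebesgue average of $f/\pi$ over the fixed ball $B_{R_0}$. On that ball $\pi$ is bounded above and below, so $0\le c\le C$. The function $u:=|f-c\pi|=\pi|f/\pi-c|$ is locally Lipschitz and satisfies $|\nabla u+u\nabla V|\le|J|$ almost everywhere. The $L^1$ Poincar\'e inequality on $B_{R_0}$, applied to $f/\pi$, gives $\int_{B_{R_0}}u\le C\int_{B_{R_0}}|J|$. As $\varphi$ points outward on $\partial B_{3R}$,
\[
0\le\int_{B_{3R}}\diver(u\varphi)=\int_{B_{3R}}\bigl\{u\,\cT_\pi\varphi+\varphi\cdot(\nabla u+u\nabla V)\bigr\}.
\]
Together with \eqref{eq:drift} and \eqref{eq:J}, this yields
\[
\frac a2\int_{B_{3R}}w^qu\le C\int_{B_{R_0}}u+\int_{B_{3R}}w^{q-1}|J|\le C/R .
\]
Adding \eqref{eq:tail} and the tail of $\pi$ gives $\int w^q|f-c\pi|\le C/R$. Both $f$ and $\pi$ have mass one, so $|1-c|\le C/R$, and hence $\int w^q|f-\pi|\le C/R$. A coupling that leaves the common mass $\min(f,\pi)$ in place shows that $W_q^q(f,\pi)\le2^{q-1}\int|x|^q|f-\pi|$. This proves \eqref{eq:goal}.
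\end{proof}

\subsection{Uniform-in-averaging-horizon propagation-of-chaos in $W_1$}

\begin{theorem}\label{thm:w1}
Under Assumption~\ref{ass:w1}, for all $N\ge2$,
\[
\E\Bigl[\sup_{T>0}W_1(\bmu_T^N,\bmu_T)\Bigr]\le C(\log N)^{-\theta_1/2}.
\]
\end{theorem}

\begin{proof}
We have $k^{(1)}\in C_b^4$, because $\nu>2$ and $(\tau,x)/w(x)$ is bounded together with each of its derivatives. The kernel is symmetric and constant on the diagonal, so $\nabla_2k(z,z)=0$ and $C^*$ is bounded. Thus Assumption~\ref{ass:ksd} holds, and we may use \eqref{eq:stab} and \eqref{eq:long}.

For $T\le T_N$, averaging the law of $(X_t,Y_t)$ over $t\in[0,T]$ couples $\bmu_T^N$ with $\bmu_T$. For $T\ge T_N$, use the triangle inequality through $\pi$ and Lemma~\ref{lem:compare}. With $q=1$, this gives
\begin{equation}\label{eq:cut}
\sup_{T>0}W_q(\bmu_T^N,\bmu_T)\le\sup_{t\le T_N}\|X_t-Y_t\|_2+C\bigl(\varepsilon_N^{\theta_q}+\varepsilon_N\bigr).
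\end{equation}
Take expectations, and apply \eqref{eq:stab}, \eqref{eq:init}, \eqref{eq:long} and Jensen's inequality.
\end{proof}

The exponent $\theta_1$ exceeds $\gamma=(3+7d/2+6\nu)^{-1}$. As in Remark~\ref{rem:recover}, we therefore obtain all three assertions of \cite[Theorem~3.6]{BBK}, whose rate is $(\log\log N)^{-\gamma/2}$.

\section{Results in Wasserstein-2 distance}\label{sec:w2}

The kernel is now unbounded. The following conditions are implied by \cite[Assumption~4.1]{BBK}, where $\tau=1$ and $\nu>3/2$.

\begin{assumption}\label{ass:w2}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Kernel.} $k=k^{(2)}$ with $\nu>1$.
\item \textbf{Potential.} Assumption~\ref{ass:w1}(ii) holds.
\item \textbf{Initialization.} Assumption~\ref{ass:ksd}(iii) holds with \eqref{eq:init} replaced by the following condition. For some $c_{\rm init},\alpha_{\rm init},\beta_{\rm init}>0$, the events $\Omega_N:=\{D_N\le c_{\rm init}N^{-\alpha_{\rm init}}\}$ satisfy $\PP(\Omega_N^c)\le C(\log N)^{-\beta_{\rm init}}$.
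\end{enumerate}
\end{assumption}

\subsection{Key estimates}

\begin{lemma}[The estimates of Section~\ref{sec:ksd} for the unbounded kernel]\label{lem:unbounded}
Under Assumption~\ref{ass:w2}, the equations \eqref{eq:coupling} are globally well posed, and the conclusions of Lemmas~\ref{lem:mf} and~\ref{lem:particle} hold. Moreover, there is a deterministic $\lambda>0$ such that $\|X_t-Y_t\|_2\le e^{\lambda t}D_N$ whenever $e^{\lambda t}D_N<1$.
\end{lemma}

\begin{proof}
\textbf{Well-posedness.} By \eqref{eq:rkhs}, $\nabla k_x$ is still bounded, so $\|D\varphi\|_\infty\le C\|\varphi\|$ on $\cH^d$. Let $X,Y\in L^2$ have laws $\rho,\sigma$, and put $M:=1+\|X\|_2+\|Y\|_2$. Since $\|\xi\|\le Cw^2$, we have $\|v_\sigma\|\le CM^2$. The $x$-derivative of
\[
\xi(x)(z)=z-\nabla\Psi(z-x)-k(z,x)\nabla V(x)
\]
is bounded by $C(1+|z|)(1+|x|)$. Hence $|v_\rho(z)-v_\sigma(z)|\le CM(1+|z|)\|X-Y\|_2$, and \eqref{eq:split} gives
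\begin{equation}\label{eq:loclip}
\|F(X)-F(Y)\|_2\le CM^2\|X-Y\|_2 .
\end{equation}
So $\dot X=F(X)$ is locally well posed in $L^2$. To exclude explosion we use the mean potential energy, as in \cite{BBG,BBK}. The map $X\mapsto\int_0^1V(X)$ is $C^1$ on $L^2$, because $\nabla V$ is Lipschitz. By \eqref{eq:stein}, the law $\rho_t$ of any solution satisfies
\[
\frac d{dt}\int V\,d\rho_t=\int\diver v_{\rho_t}\,d\rho_t-\|v_{\rho_t}\|^2\le C\|v_{\rho_t}\|-\|v_{\rho_t}\|^2\le C .
\]
Since $V\ge a|x|^2/4-C$, the solution is global. Also, $t\mapsto v_{\rho_t}$ is continuous in $\cH^d$, because $\xi$ is continuous with quadratic growth.

\medskip
\noindent\textbf{Long-time bounds.} The proof of Lemma~\ref{lem:mf} applies unchanged. For Lemma~\ref{lem:particle}, note that $C^*\le Cw^2$. The moment bound of Lemma~\ref{lem:compare} gives
\[
\int C^*\,d\rho\le C(1+\|v_\rho\|)\le\tfrac12\|v_\rho\|^2+C .
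\]
So \eqref{eq:div} yields $\cT_\Pi b\ge\frac N2\|v_\rho\|^2-C$, and the rest of that proof changes only by a factor of $2$.

\medskip
\noindent\textbf{Stability.} Assumption~\ref{ass:w1}(ii) implies $|x|^2\le C(1+|\nabla V(x)|^2)$, so $\sup_t\|Y_t\|_2\le C$ by Lemma~\ref{lem:mf}. Until $\|X_t-Y_t\|_2$ first reaches $1$, both solutions therefore lie in a fixed ball of $L^2$. By \eqref{eq:loclip}, $F$ is $\lambda$-Lipschitz on that ball for some $\lambda>0$. Gr\"onwall's inequality gives $\|X_t-Y_t\|_2\le e^{\lambda t}D_N$ up to that time, which thus cannot occur while $e^{\lambda t}D_N<1$.
\end{proof}

\subsection{Uniform-in-averaging-horizon propagation-of-chaos in $W_2$}

\begin{theorem}\label{thm:w2}
Under Assumption~\ref{ass:w2}, for all sufficiently large $N$ and all $u>0$,
\[
\PP\Bigl(\sup_{T>0}W_2(\bmu_T^N,\bmu_T)>u\Bigr)\le C(\log N)^{-\beta_{\rm init}}+\frac Cu(\log N)^{-\theta_2/2}.
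\]
\end{theorem}

\begin{proof}
Take $T_N:=\frac{\alpha_{\rm init}}{2\lambda}\log N$, and define $\varepsilon_N$ with this cutoff. By Lemmas~\ref{lem:unbounded} and~\ref{lem:compare}, the bound \eqref{eq:long} holds, and so does \eqref{eq:cut} with $q=2$. On $\Omega_N$ we have $e^{\lambda T_N}D_N\le c_{\rm init}N^{-\alpha_{\rm init}/2}<1$ for large $N$, so Lemma~\ref{lem:unbounded} bounds the first term on the right of \eqref{eq:cut}. Therefore
\[
\E\Bigl[\one_{\Omega_N}\sup_{T>0}W_2(\bmu_T^N,\bmu_T)\Bigr]\le c_{\rm init}N^{-\alpha_{\rm init}/2}+C\,\E\bigl[\varepsilon_N^{\theta_2}+\varepsilon_N\bigr]\le C(\log N)^{-\theta_2/2}.
\]
Markov's inequality and the bound on $\PP(\Omega_N^c)$ finish the proof.
\end{proof}

\begin{remark}[Recovering the original statement]
The exponent in \cite[Theorem~4.6]{BBK} is
\[
\mathfrak r=\frac d{3(4d+1)}\Bigl\{\frac{3d}2+\frac{11}6+\Bigl(\frac83+\frac1d\Bigr)\nu\Bigr\}^{-1}<\frac1{18d+32\nu+22}<\theta_2 .
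\]
The choice $u=(\log N)^{-\mathfrak r/4}$ gives their probability bound $C(\log N)^{-\min\{\mathfrak r/4,\beta_{\rm init}\}}$. The choice $u=M(\log N)^{-\mathfrak r/2}$ gives their $O_\PP((\log N)^{-\mathfrak r/2})$ statement. In Theorems~\ref{thm:ksd}, \ref{thm:w1} and~\ref{thm:w2} the supremum over $T$ is inside the expectation or probability. This is the maximal formulation left open in \cite[Remark~4.7]{BBK}.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AC} J.~M. Altschuler and S.~Chewi. Shifted composition II: shift Harnack inequalities and curvature upper bounds. arXiv:2401.00071.

\bibitem{Aro} N.~Aronszajn. Theory of reproducing kernels. \emph{Trans. Amer. Math. Soc.} 68 (1950), 337--404.

\bibitem{BBCG} D.~Bakry, F.~Barthe, P.~Cattiaux and A.~Guillin. A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case. \emph{Electron. Commun. Probab.} 13 (2008), 60--66.

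\bibitem{BBK} K.~Balasubramanian, S.~Banerjee and A.~Korba. Uniform-in-time propagation-of-chaos for Stein variational gradient descent. arXiv:2607.00149, 2026.

\bibitem{BBG} S.~Banerjee, K.~Balasubramanian and P.~Ghosal. Improved finite-particle convergence rates for Stein variational gradient descent. arXiv:2409.08469.

\bibitem{BK} S.~Banerjee and D.~Kim. Quantitative target convergence and uniform-in-time propagation of chaos for Langevin-regularized SVGD. arXiv:2608.28827, 2026.

\bibitem{Dob} R.~L. Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.} 13 (1979), 115--123.

\bibitem{GM} J.~Gorham and L.~Mackey. Measuring sample quality with kernels. \emph{ICML}, 2017.

\bibitem{Jar} C.~Jarzynski. Nonequilibrium equality for free energy differences. \emph{Phys. Rev. Lett.} 78 (1997), 2690--2693.

\bibitem{KBGM} H.~Kanagawa, A.~Barp, A.~Gretton and L.~Mackey. Controlling moments with kernel Stein discrepancies. arXiv:2211.05408.

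\bibitem{Korba} A.~Korba, A.~Salim, M.~Arbel, G.~Luise and A.~Gretton. A non-asymptotic analysis for Stein variational gradient descent. \emph{NeurIPS}, 2020.

\bibitem{Liu} Q.~Liu. Stein variational gradient descent as gradient flow. \emph{NeurIPS}, 2017.

\bibitem{LW} Q.~Liu and D.~Wang. Stein variational gradient descent: a general purpose Bayesian inference algorithm. \emph{NeurIPS}, 2016.

\bibitem{LLN} J.~Lu, Y.~Lu and J.~Nolen. Scaling limit of the Stein variational gradient descent: the mean field regime. \emph{SIAM J. Math. Anal.} 51 (2019), 648--671.

\bibitem{Negrea} J.~Negrea. \emph{Approximations and scaling limits of Markov chains with applications to MCMC and approximate inference}. PhD thesis, University of Toronto, 2022.

\bibitem{SSR} A.~Salim, L.~Sun and P.~Richt\'arik. A convergence theory for SVGD in the population limit under Talagrand's inequality T1. \emph{ICML}, 2022.

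\bibitem{SM} J.~Shi and L.~Mackey. A finite-particle convergence rate for Stein variational gradient descent. \emph{NeurIPS}, 2023.

\bibitem{SC} I.~Steinwart and A.~Christmann. \emph{Support Vector Machines}. Springer, 2008.

\bibitem{TdH} T.~Teolis and M.~V. de Hoop. Target-adapted Green--Bessel SVGD: uniform-in-time propagation of chaos and last-iterate consistency. arXiv:2609.08122, 2026.

\bibitem{Wen} H.~Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2005.

\end{thebibliography}

\end{document}
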